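\documentclass[prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{A model independent fine tuning bound for braneworld inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Copeland and Seto found that supersymmetric hybrid inflation fails in the
$\rho^2$ dominated era of a Randall--Sundrum brane once corrections suppressed by
the five dimensional Planck mass $M_5$ are included, and they suggested that the
difficulty is general. We establish this for slow roll inflation with one
canonical field and an arbitrary potential. When the corrections scale with the
inflationary energy density, the values of their first two coefficients that are
compatible with the microwave background fill an area below $10^{-10}$. The bound
is independent of $M_5$ and of the energy scale, and it is attained to within a
factor of $100$. For $M_5\le10^{11}$ GeV a comparable tuning is needed at lower
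energies as well. In the hybrid models we obtain limits that cover hilltops and
inflection points. We also solve the corresponding duration problem without slow
roll. If the inflaton lacks the energy to cross the cut-off, the minimal F-term
and D-term models give fewer than $8$ and $13$ e-folds before the waterfall. The
leading term of the F-term bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Inflation requires a potential that stays flat when the operators generated at
the gravitational cut-off are added to it. In four dimensions this costs a tuning
of a few percent, the familiar $\eta$ problem. The cost can be very different when
the cut-off is low, as it is on a Randall--Sundrum (RS) brane \cite{RS}. There the
expansion rate obeys \cite{Friedmann}
\begin{equation}
H^2=\frac{\rho}{3M_P^2}\left(1+\frac{\rho}{2\lambda}\right),
\qquad \lambda=\frac{6M_5^6}{M_P^2},
\label{Fr}
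\end{equation}
with $\lambda$ the brane tension and $M_P=2.4\times10^{18}$ GeV. Tests of Newton's
law require $M_5\ge10^8$ GeV, which we assume throughout. Values
$M_5\lesssim10^{10}$ GeV are of special interest because the $\rho^2$ term then
suppresses thermal gravitino production \cite{OS} (see Ref.~\cite{BU} for the
complications due to Kaluza--Klein gravitinos).

Several authors found that the extra friction in Eq.~(\ref{Fr}) helps
supersymmetric inflation, when supergravity corrections are omitted or are
suppressed by $M_P$ \cite{Early}. Copeland and Seto \cite{CS} argued that the
suppression scale should be $M_5$, a point related to one made by Lyth for
M-theory \cite{Lyth}. Using the slow roll equations, they showed that the standard
D-term and F-term hybrid models then fail in the $\rho^2$ era. For the F-term model
with corrections $\mu^4(c_1\phi^2/M_5^2+c_2\phi^4/M_5^4)$ they obtained
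$c_1\lesssim4\times10^{-4}$ and, at $c_1=0$, $c_2\lesssim10^{-6}$. They closed by
suggesting that inflation may be difficult in general when the gravitational scale
is low.

That analysis treats two potentials, one term at a time. It does not cover
cancellations between terms of opposite sign, which produce the hilltop models used
in four dimensions \cite{Hilltop}, or motion that is not slow. Later studies of
hilltop and inflection point models \cite{LCL}, shift symmetric models \cite{Sabir}
and monomials \cite{Gashti} on the brane report viable parameters, but without the
$M_5$ suppressed operators. To our knowledge the general question has remained
open.

In this paper we answer it for all potentials of the form
\begin{equation}
V(\phi)=U(\phi)+\mu^4\left(c_1\frac{\phi^2}{M_5^2}+c_2\frac{\phi^4}{M_5^4}\right).
\label{V}
\end{equation}
Here $\phi\ge0$ is canonically normalized and $U$ is \emph{any} twice continuously
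differentiable function on an interval. It contains the vacuum energy, loop
corrections, soft terms and all other operators, and it may have any number of flat
regions. We keep $U$ and $\mu$ fixed and ask which pairs $(c_1,c_2)$ allow four
e-folds of acceptable inflation somewhere with $V\le\mu^4$. For
$\mu^4\ge2\lambda$ we show that these pairs occupy an area below $10^{-10}$ in the
entire plane.

The closest general results that we know are those of Adams, Freese and Guth
\cite{AFG}, who showed that small perturbations force a potential to be wide and
flat. Our first step, Eq.~(\ref{length}), is a version of their argument. The
probability of accidental inflation has been estimated for particular ensembles of
potentials \cite{Prob}, and covering arguments are standard in quantitative forms
of Sard's theorem \cite{Yomdin}. What we add is a bound on the allowed coefficients
that is uniform in the rest of the potential.

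Section II turns the observations into inequalities on $V$, and Sec.~III derives
the general bound. Section IV deals with the hybrid models for coefficients of
either sign. In Sec.~V we remove the slow roll approximation for the minimal
models. Section VI contains our conclusions.

\section{Slow roll windows in brane world inflation}

From now on we set $M_5=1$, restoring it in some final results. During slow roll
\begin{equation}
H^2=\frac{V^2+2\lambda V}{36},\qquad
y\equiv\left|\frac{d\phi}{dN}\right|=\frac{|V'|}{3H^2},
\end{equation}
where the number of e-folds $N$ increases with time. With
$\epsilon=-d\ln H/dN\ge0$ and $\eta=V''/3H^2$, the scalar perturbations are given
by \cite{MWBH}
\begin{equation}
\mathcal P_\zeta^{1/2}=\frac{H}{2\pi y},\qquad n_s-1=2\eta-6\epsilon .
\label{spec}
\end{equation}
These are the formulae used in Ref.~\cite{CS}. They neglect mixing with bulk modes.

By a \emph{window} we mean a closed field interval $I$, with $V>0$ and $V'\neq0$,
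which takes $n$ e-folds to cross and satisfies
\begin{equation}
|\eta|\le\sigma\ \ \text{on } I,\qquad \frac{H_*}{2\pi y_*}\le\mathcal A .
\label{window}
\end{equation}
A star marks the end of $I$ at which the field enters. For numerical results we
take
\begin{equation}
n=4,\qquad \sigma=0.05,\qquad \mathcal A=5\times10^{-5}.
\label{numbers}
\end{equation}
These values describe the scales from $0.005$ to $0.27\ {\rm Mpc}^{-1}$. At
$0.05\ {\rm Mpc}^{-1}$ the data give $\mathcal P_\zeta\simeq2.1\times10^{-9}$,
$0.955<n_s<0.985$, a running below $0.02$ in magnitude, and a tensor limit implying
$\epsilon<0.003$ \cite{Data}. Equation~(\ref{spec}) then yields
Eqs.~(\ref{window}) and (\ref{numbers}). A viable model must therefore contain a
window. We impose nothing on the remaining e-folds or on reheating.

Let $\ell$ be the length of a window, and define
\begin{equation}
\nu=\frac{1-e^{-\sigma n}}{\sigma}\simeq3.625,\qquad
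\tau=\sigma+\frac1\nu\simeq0.3258 .
\end{equation}
Because $d\ln y/dN=2\epsilon-\eta\ge-\sigma$, we have $y\ge y_*e^{-\sigma N}$, and so
\begin{equation}
\ell=\int_0^n y\,dN\ge\nu y_*\ge\frac{\nu H_*}{2\pi\mathcal A}.
\label{length}
\end{equation}
Since $H\le H_*$ on $I$, we also have $|V''|\le3\sigma H_*^2$. Integrating from
$\phi_*$ gives $|V'|\le3H_*^2(y_*+\sigma\ell)\le3\tau H_*^2\ell$.

We consider all windows with $V_*$ below some ceiling $\bar V$. Writing
$\bar H=H(\bar V)$, we introduce
\begin{equation}
\omega=\frac{6\bar H}{\mu^4},\qquad L=\frac{\nu\bar H}{2\pi\mathcal A},\qquad
\beta=\frac{\pi\mathcal A\,\omega}{\nu}\simeq4.333\times10^{-5}\,\omega ,
\label{defs}
\end{equation}
so that $\beta L=3\bar H^2/\mu^4$. Equation~(\ref{length}) and $V_*\le\bar V$ give
$H_*\le\bar H\min(1,\ell/L)$. Hence on every such window
\begin{equation}
\frac{|V'|}{\mu^4}\le\tau q\ell,\qquad \frac{|V''|}{\mu^4}\le\sigma q,\qquad
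q\equiv\beta L\min\left(1,\frac{\ell^2}{L^2}\right)\le\beta\ell .
\label{flat}
\end{equation}

The brane enters only through $\omega$. For $\bar V=\mu^4$ we have
$\omega^2=1+2\lambda/\mu^4$. This lies between $1$ and $2$ throughout the $\rho^2$
era, so $\beta$ is small there whatever the energy scale.

\section{The tuning bound for a general potential}

\subsection{The $\rho^2$ dominated era}

Let $\mathcal S$ be the set of $(c_1,c_2)\in\mathbb R^2$ for which Eq.~(\ref{V})
has a window with $V_*\le\bar V$, and let $|\mathcal S|$ be its area (outer Lebesgue
measure). The position and length of the window can depend on $(c_1,c_2)$ in an
uncontrolled way. We deal with this by comparing every window with a fixed family
of grids.

For each integer $k$, put $h_k=2^kL/4$. A window has $2h_k\le\ell<4h_k$ for exactly
one $k$, and it then contains a cell $[jh_k,(j+1)h_k]$ with $j\ge0$ an integer. By
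Eq.~(\ref{flat}), on that cell
\begin{equation}
\frac{|V'|}{\mu^4}\le4\tau q_kh_k,\qquad \frac{|V''|}{\mu^4}\le\sigma q_k,\qquad
q_k=\beta L\min(1,4^k).
\label{cell}
\end{equation}
Let $E_{kj}$ be the set of $(c_1,c_2)$ for which Eq.~(\ref{cell}) holds on the cell.
These sets cover $\mathcal S$.

At a fixed field value, $V'$ and $V''$ are affine functions of $(c_1,c_2)$, and $U$
appears only in their constant terms. Two such conditions therefore define a
parallelogram whose area does not depend on $U$. We use two choices.

First take $V''/\mu^4$ at the two ends of the cell. The Jacobian with respect to
$(c_1,c_2)$ is $24(2j+1)h_k^2$, which gives
\begin{equation}
|E_{kj}|\le\frac{(2\sigma q_k)^2}{24(2j+1)h_k^2}
=\frac{\sigma^2}{6(2j+1)}\frac{q_k^2}{h_k^2}.
\label{E1}
\end{equation}
Next take $V'/\mu^4$ and $V''/\mu^4$ at the upper end $x=(j+1)h_k$. The Jacobian is
$2x\cdot12x^2-2\cdot4x^3=16x^3$, and
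\begin{equation}
|E_{kj}|\le\frac{(8\tau q_kh_k)(2\sigma q_k)}{16(j+1)^3h_k^3}
=\frac{\sigma\tau}{(j+1)^3}\frac{q_k^2}{h_k^2}.
\label{E2}
\end{equation}
The second estimate makes the sum over positions converge:
\begin{equation}
\sum_j|E_{kj}|\le\frac{\sigma^2\Sigma}{6}\frac{q_k^2}{h_k^2},\qquad
\Sigma\equiv\sum_{j=0}^\infty
\min\left(\frac1{2j+1},\frac{6\tau/\sigma}{(j+1)^3}\right).
\label{sumj}
\end{equation}
The sum over lengths converges at both ends,
\begin{equation}
\sum_k\frac{q_k^2}{h_k^2}=16\beta^2\sum_k4^{-|k|}=\frac{80}{3}\beta^2 .
\end{equation}
We arrive at our main result. For every $U$, $\mu$, $\bar V$ and $M_5$,
\begin{equation}
\boxed{\;|\mathcal S|\le\frac{40}{9}\,\Sigma\,\sigma^2\beta^2
=\frac{40\pi^2}{9}\,\frac{\Sigma\,\sigma^2}{\nu^2}\,\omega^2\mathcal A^2 .\;}
\label{main}
\end{equation}

For the values in Eq.~(\ref{numbers}), $6\tau/\sigma<39.2$. Using the first entry
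of the minimum for $j\le7$ and the second beyond, we find
$\Sigma<2.022+39.2/128<2.33$. Therefore
\begin{equation}
|\mathcal S|<4.9\times10^{-11}\,\omega^2,
\qquad\text{and}\qquad
|\mathcal S|<10^{-10}\quad\text{for}\quad\bar V=\mu^4\ge2\lambda .
\label{mainnum}
\end{equation}
No restriction on the field range has been used. If $(c_1,c_2)$ has a probability
density at most $p_0$, conditional on all other parameters, the probability of a
viable model is at most $p_0$ times this area.

Only an upper limit on the amplitude entered the derivation. It therefore applies
also when an independent field, such as a curvaton, supplies most of the
perturbations. In that case $\eta$ is not tied to $n_s$, and we may relax it to
$\sigma=1$. Then $\Sigma<2.06$ and $|\mathcal S|<2.4\times10^{-7}\omega^2$.

\subsection{Saturation of the bound}

To see how much has been lost, take $\bar V=\mu^4$ and
\begin{equation}
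U=\mu^4-\frac{3\bar H^3}{2\pi\mathcal A}\,\phi .
\label{linear}
\end{equation}
A field starting at $\phi_*=0$ has $y_*=L/\nu$ and saturates the amplitude condition.
Put $\ell_0=e^{\sigma n}L$, choose $\sigma'<\sigma$, and consider the parallelogram
\begin{equation}
|2c_1|\le\sigma'\beta L,\qquad |2c_1+12c_2\ell_0^2|\le\sigma'\beta L .
\label{para}
\end{equation}
For these coefficients $|V''|\le3\sigma'\bar H^2$ on $[0,\ell_0]$, since $V''$ is
monotonic.

The fractional change of $V$ on this interval is $O(\beta L^3)$. It vanishes as
$\mu\to0$ at fixed $\omega$. In that limit $|\eta|\le\sigma'$ and
$y\le y_*+\sigma'\phi$, so the field stays in the interval for at least
$\ln(1+\sigma'\ell_0/y_*)/\sigma'>n$ e-folds. Every point of Eq.~(\ref{para}) thus
lies in $\mathcal S$ for small $\mu$. Letting $\sigma'\to\sigma$,
\begin{equation}
\liminf_{\mu\to0}|\mathcal S|\ge\frac{e^{-2\sigma n}}{6}\,\sigma^2\beta^2
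\simeq5.2\times10^{-13}\,\omega^2 .
\end{equation}
The dependence on $\omega^2\mathcal A^2$ in Eq.~(\ref{main}) is therefore exact, and
the coefficient in Eq.~(\ref{mainnum}) cannot be lowered by a factor of $100$.

The same example gives the comparison with four dimensional gravity cut off at $M_P$.
In Planck units one then has $\beta L=1$, while $L\to0$ at low energy. The allowed
region contains $|c_1|<\sigma/2$, which is $2.5\%$ of the square $|c_1|,|c_2|\le1$.
On the brane the allowed fraction of that square is below $2.5\times10^{-11}$ for
every $U$.

\subsection{Inflation below the brane tension}

One might hope to escape by taking $\bar V=\mu^4<2\lambda$, where $\omega$ can be
large. In this regime $\beta L\le2/M_P^2$. We consider windows with $\phi\le1$ and
fix $c_2$.

The first inequality of Eq.~(\ref{cell}), at the upper end of a cell, confines $c_1$
to an interval of length $4\tau q_k/(j+1)$. The sum over $j+1\le1/h_k$ is at most
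$4\tau q_k(1-\ln h_k)$. The allowed values of $c_1$ thus have total length
\begin{equation}
\Delta c_1\le\frac{8\tau}{M_P^2}\sum_k\min(1,4^k)\max(0,G-k\ln2),
\qquad G=1+\ln\frac4L .
\end{equation}
Inflation must precede nucleosynthesis, so $\bar H>10^{-25}$ GeV. For
$M_5\le10^{11}$ GeV this gives $G<76$. The sum increases with $G$, and at $G=76$ it
is at most $G^2/(2\ln2)+4G/3+(4/9)\ln2<4300$. Hence
\begin{equation}
\Delta c_1<2\times10^{-11}\left(\frac{M_5}{10^{11}\,{\rm GeV}}\right)^2 .
\end{equation}

Combining this with Eq.~(\ref{mainnum}), we conclude that for $M_5\le10^{11}$ GeV,
any $U$ and \emph{any} energy scale $\mu$, less than $2.5\times10^{-11}$ of the square
$|c_1|,|c_2|\le1$ admits a window with $V\le\mu^4$ and $\phi\le M_5$. This includes
the whole range of $M_5$ relevant to Ref.~\cite{OS}.

\subsection{Multiplicative corrections}

The additive form of Eq.~(\ref{V}) is not essential. Suppose instead that
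$V=U\exp(c_1\phi^2+c_2\phi^4)$, which involves no scale $\mu$. Consider windows with
$\phi\le1$, $V_*\ge2\lambda$ and $|\eta|+2\epsilon\le\sigma$, a condition also met by
the data quoted above.

On such a window $|dy/d\phi|\le\sigma$, so $y\le\tau\ell$. Equation~(\ref{length})
gives $3H^2/V\le3H_*^2/V_*\le\beta\ell$, with $\beta$ evaluated at $\omega=\sqrt2$.
Also $V'^2/(3H^2V)\le2\epsilon$, because $d\ln H/d\ln V\ge1/2$. It follows that
\begin{equation}
|(\ln V)'|\le\tau\beta\ell^2,\qquad |(\ln V)''|\le\sigma\beta\ell .
\end{equation}
Now $\ln V$ is affine in $(c_1,c_2)$, so Eqs.~(\ref{E1})--(\ref{sumj}) apply to it on
any dyadic family of grids, with $q_k=4\beta h_k$. Each $k$ contributes less than
$6\times10^{-11}$. By Eq.~(\ref{length}) and $M_5\ge10^8$ GeV we have
$2^{-54}<\ell\le1$, so at most $55$ values of $k$ occur. The allowed area is below
$4\times10^{-9}$.

\section{The flatness conditions applied to hybrid models}

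Equation~(\ref{main}) bounds the size of the allowed set but does not locate it. For
hybrid models we can do so, even when the couplings are adjusted freely. Their
potentials have the form
\begin{equation}
\frac{V'}{\mu^4}=\frac{2a}{\phi}+2c_1\phi+4c_2\phi^3
+\sum_{p<0\ {\rm or}\ p\ge6}d_p\,\phi^{p-1},\qquad a>0 .
\label{class}
\end{equation}
We assume $d_p\ge0$, with the series convergent on the window. As we shall see, this
holds for the loop corrections and for the higher terms of minimal supergravity. It
also holds if the expansion is truncated at $\phi^4$. The coefficients $c_1$ and
$c_2$ are arbitrary.

Apply the mean value theorem to $V''$ on the eighth of a window farthest from the
origin. By Eq.~(\ref{flat}) there is a point $\phi\ge7\ell/8$ at which
$|V'''|\le16\sigma\beta\mu^4$. At this point the quantities
$D_m=\phi^{m-2}V^{(m)}/\mu^4$ obey
\begin{equation}
|D_1|\le\frac{64}{49}\tau\beta\phi,\qquad |D_2|\le\frac87\sigma\beta\phi,\qquad
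|D_3|\le16\sigma\beta\phi .
\label{D}
\end{equation}
Write $D_1=\sum_pC_p$ with $C_p\propto\phi^{p-2}$, so that $C_0=2a/\phi^2$,
$C_2=2c_1$ and $C_4=4c_2\phi^2$. Then $D_2=\sum(p-1)C_p$ and
$D_3=\sum(p-1)(p-2)C_p$. Both $c_1$ and $c_2$ drop out of the combination
\begin{equation}
T\equiv D_3-3D_2+3D_1=\sum_p(p-2)(p-4)C_p\ge\frac{16a}{\phi^2},
\label{T}
\end{equation}
in which every term is non-negative. Two further combinations isolate them:
\begin{align}
D_3+D_2-D_1&=\sum_pp(p-2)C_p=32c_2\phi^2+\theta_2T,\label{T2}\\
D_3-D_2-3D_1&=\sum_pp(p-4)C_p=-8c_1+\theta_1T .\label{T1}
\end{align}
Here $0\le\theta_2\le3$ and $0\le\theta_1\le3/2$, because $p/(p-4)$ and $p/(p-2)$
lie in these ranges for $p\le0$ and $p\ge6$.

Thus $32c_2\phi^2$ lies between $D_3+D_2-D_1$ and $-2D_3+10D_2-10D_1$. Likewise
$8c_1$ lies between $3D_1+D_2-D_3$ and $(15D_1-7D_2+D_3)/2$. Inserting
Eq.~(\ref{D}) here and in Eq.~(\ref{T}), we find that every window contains a point
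where
\begin{equation}
a\le0.141\,\beta\phi^3,\qquad |c_1|\le0.475\,\beta\phi,\qquad
|c_2|\le0.201\,\frac{\beta}{\phi}.
\label{point}
\end{equation}
In particular $|c_1c_2|<0.1\beta^2$. The three terms must be small separately, so a
cancellation among large terms cannot produce a window.

\subsection{D-term hybrid inflation}

The D-term model \cite{Dterm} has superpotential $\kappa S\phi_+\phi_-$, gauge
coupling $g$ and Fayet--Iliopoulos term $\xi$. In the leading logarithmic
approximation used in Ref.~\cite{CS},
\begin{equation}
V=V_0\Big[1+\alpha\Big(\ln\phi^2+\sum_{j\ge1}c_j\phi^{2j}+{\rm const}\Big)\Big],
\qquad V_0=\frac{g^2\xi^2}{2},\quad\alpha=\frac{g^2}{8\pi^2}.
\label{VD}
\end{equation}
The $c_j$ describe the K\"ahler corrections to the masses of $\phi_\pm$. The minimal
K\"ahler potential gives $c_1=1/2$ and no other terms.

This is of the form (\ref{class}) with $\mu^4=\alpha V_0$ and $a=1$. We take
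$V_0\ge2\lambda$ and express false vacuum domination by $\bar V=3V_0/2$. Then
$\omega<2/\alpha$. If $c_j\ge0$ for $j\ge3$, the first inequality in
Eq.~(\ref{point}) gives
\begin{equation}
g^2<10^{-3}\left(\frac{\phi}{M_5}\right)^3 .
\end{equation}
No choice of $c_1$, $c_2$, $\kappa$ and $\xi$ therefore rescues the model below the
cut-off if $g\ge0.032$. For higher coefficients of arbitrary sign,
Eq.~(\ref{mainnum}) still limits the allowed area to $1.3\times10^{-6}/g^4$.

\subsection{F-term hybrid inflation}

For the superpotential $S(\kappa\bar\Psi\Psi-\mu^2)$, the waterfall begins at
$\phi_c^2=2\mu^2/\kappa$. Above this point \cite{DSS,LR}
\begin{equation}
V=\mu^4\Big[1+aF(\phi)+\sum_{j\ge1}c_j\phi^{2j}\Big],\qquad
F'=\frac2\phi\sum_{k\ge0}\frac{(\phi_c/\phi)^{4k}}{(k+1)(2k+1)} .
\label{VF}
\end{equation}
The series is that of the full Coleman--Weinberg potential of the globally
supersymmetric model, and it gives $2\le\phi F'\le4\ln2$. For a representation of
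dimension $\mathcal N$ the coefficient is $a=\mathcal N\kappa^2/16\pi^2$, so
\begin{equation}
a\ge\frac{\mu^4}{4\pi^2\phi_c^4}\ge\frac{\mu^4}{4\pi^2\phi^4}.
\label{alow}
\end{equation}
With the minimal K\"ahler potential the tree level part is $\mu^4e^x(1-x+x^2)$, where
$x=\phi^2/2$. It has $c_j=(j-1)^2/(2^jj!)\ge0$, and in particular $c_2=1/8$.

Take $\mu^4\ge2\lambda$ and $\bar V=3\mu^4/2$, so that $\omega<2$ and
$\beta<8.67\times10^{-5}$. Let $c_j\ge0$ for $j\ge3$. Equation~(\ref{alow}) and the
first inequality in Eq.~(\ref{point}) give $\phi^7>2000\,\mu^4$. The other two then
become
\begin{equation}
|c_1|<4.2\times10^{-5}\,\frac{\phi}{M_5},\qquad
|c_2|<6\times10^{-6}\left(\frac{M_5}{\mu}\right)^{4/7}<4\times10^{-3}.
\label{Fres}
\end{equation}
The last step uses $\mu^4\ge2\lambda>2.08\times10^{-20}$. Thus $c_2=1/8$, or any
value of order one, is excluded for every $c_1$, $\kappa$ and $\mu$. This covers all
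hilltops and inflection points of these potentials.

The tuned region with $c_1,c_2\ge0$ left open in Ref.~\cite{CS} can be restricted
further. There $V'\ge2a\mu^4/\phi$, so the slow roll from $\phi$ to $\phi_c$ lasts
\begin{equation}
N\le\frac{\omega^2\mu^4}{48a}(\phi^2-\phi_c^2)
\le\frac{\pi^2\omega^2}{12}\phi_c^4(\phi^2-\phi_c^2)
\le\frac{\pi^2\omega^2}{81}\phi^6<\frac12\left(\frac{\phi}{M_5}\right)^6 .
\end{equation}
Even if all the $c_j$ vanish, fifty e-folds require $\phi>2M_5$.

\section{Hybrid inflation without slow roll}

A false vacuum can also be sustained by a rapidly moving field \cite{DK}, and angular
momentum can slow the approach of a field to the origin \cite{Spin}. Since $S$ is
complex, a slow roll calculation does not by itself bound the duration of hybrid
inflation. We now obtain such a bound from the exact homogeneous equations, with no
reference to the perturbations.

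For the minimal K\"ahler potential write $S=\phi e^{i\theta}/\sqrt2$ and
$J=\phi^2\dot\theta$. Then
\begin{equation}
\ddot\phi+3H\dot\phi=\frac{J^2}{\phi^3}-V',\qquad J=J_0e^{-3N},
\label{exact}
\end{equation}
where $H$ now includes the kinetic energy. Let $V$ and $V'$ be positive on
$[\phi_c,1]$. We allow any initial data in this range with $\rho\le V(1)$. Since
$\rho$ decreases, the field stays below the cut-off and $H\le H_1\equiv H(V(1))$.
Define, with extrema taken over $[\phi_c,1]$,
\begin{equation}
b=\min V',\qquad J_c^2=\min\phi^3V',\qquad J_1^2=\max2\phi^2[V(1)-V(\phi)].
\end{equation}
The energy condition gives $|J_0|\le J_1$.

Put $N_1=\max[0,\frac13\ln(J_1/J_c)]$ and $s=N-N_1$. For $s\ge0$ we have
$J^2\le\phi^3V'e^{-6s}$, and Eq.~(\ref{exact}) implies
\begin{equation}
\frac{d}{ds}\left(e^{3s}\dot\phi\right)\le-f(s),\qquad
f(s)=\frac{b}{H_1}\left(e^{3s}-e^{-3s}\right).
\end{equation}
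The subsequent motion therefore consists of at most one outward stage, of $s_0$
e-folds, followed by an inward stage of $s_1$ e-folds. During these stages,
respectively,
\begin{equation}
\dot\phi\ge e^{-3s}\int_s^{s_0}f\,ds',\qquad
-\dot\phi\ge e^{-3s}\int_{s_0}^sf\,ds'
\ge\frac{b}{3H_1}\left(1-e^{-3(s-s_0)}\right)^2 .
\end{equation}
Integrate with $dt\ge ds/H_1$. In the first case exchange the order of integration
and use $f\ge(b/H_1)(1-e^{-3s})$. The distance covered in stage $i$ is then at least
\begin{equation}
\frac{b}{3H_1^2}\int_0^{s_i}(1-e^{-3s})^2ds
\ge\frac{b}{3H_1^2}\left(s_i-\frac12\right).
\end{equation}
Neither distance can exceed one. Hence the field reaches $\phi_c$ after
\begin{equation}
N\le N_1+1+\frac{6H_1^2}{b}
\label{Nexact}
\end{equation}
e-folds.

In applying this we normalize the loop term to vanish at $\phi=1$, and take the
couplings weak enough that $V>0$.

For the minimal D-term model, $V(1)=V_0\ge2\lambda$ and $H_1^2\le V_0^2/18$. From
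Eq.~(\ref{VD}),
\begin{equation}
b=3\alpha V_0=\frac{3V_0^2}{4\pi^2\xi^2},\qquad J_c^2\ge2\alpha V_0\phi_c^2,\qquad
J_1^2\le\left(\frac2e+\frac14\right)\alpha V_0<\alpha V_0 .
\end{equation}
The critical point satisfies $\kappa^2\phi_c^2e^{\phi_c^2/2}=2g^2\xi$. For
$\kappa\le1$ and $\xi\le1$ this gives $\phi_c^2>2.4V_0$, and so
\begin{equation}
N\le\max\left(0,\frac16\ln\frac{M_5^4}{4.8V_0}\right)+1+\frac{4\pi^2}{9}<13 .
\label{ND}
\end{equation}

For the minimal F-term model with $2\lambda\le\mu^4\le1$, we have $V(1)<1.24\mu^4$.
Thus $J_1^2<2.48\mu^4$ and $6H_1^2<0.47\mu^8$. By Eq.~(\ref{alow}), for every
$\kappa$,
\begin{equation}
\frac{V'}{\mu^4}\ge\frac{\mu^4}{2\pi^2\phi^5}+\frac{\phi^3}{2}.
\end{equation}
Minimizing over $\phi$ gives $b>0.41\mu^{11/2}$ and $J_c^2>0.157\mu^7$. Therefore
\begin{equation}
N\le\frac12\ln\frac{M_5}{\mu}+1.5+1.2\left(\frac{\mu}{M_5}\right)^{5/2}<8 .
\label{NF}
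\end{equation}

The present comoving Hubble radius is about $5\times10^7$ times its value at a
temperature of $1$ MeV. More than $17$ e-folds are thus needed, whatever the
reheating history. Neither model supplies them before the waterfall.

Finally we show that the coefficient $1/2$ in Eq.~(\ref{NF}) is optimal. Let
$\mu\to0$ with $2\lambda\le\mu^4$ and $\mathcal N=1$. Choose $\kappa$ so that
$\phi_c^8=\mu^4\ln\mu^{-4}$, and put $\tilde V=V-V(\phi_c)$. On $[\phi_c,1]$ we have
$F(\phi)-F(\phi_c)\le\frac12\ln2\,\ln\mu^{-4}$, and hence
\begin{equation}
\phi V'-4\tilde V\ge\mu^4\phi_c^4\left(\frac12-\frac{\ln2}{2\pi^2}\right)>0 .
\end{equation}
Regard $X=\sqrt2S$ as a vector in the plane, and define $Y=\dot X+HX$ and
$\mathcal E=e^{4N}(|Y|^2+2\tilde V)$. The field equation gives
\begin{equation}
\frac{d\mathcal E}{dN}
=2e^{4N}\left[(2-\epsilon)H\,X\!\cdot\!Y+4\tilde V-\phi V'\right]
\le8H_1e^{2N}\sqrt{\mathcal E},
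\end{equation}
where we used $0\le\epsilon\le3|\dot X|^2/\rho\le6$. Thus
$\sqrt{\mathcal E}\le\sqrt{\mathcal E_0}+2H_1e^{2N}$.

Start at $\phi=1/2$ with a tangential speed $\mu^2/2$. This satisfies
$\rho\le V(1)$ and has $J_0=\mu^2/4$. Both $\mathcal E_0$ and $H_1$ are $O(\mu^4)$, so
$\sqrt{\mathcal E}\le C\mu^2$ while $e^{2N}\le1/\mu$, with $C$ independent of $\mu$.
Since $J=|X\wedge Y|\le\phi e^{-2N}\sqrt{\mathcal E}$, we obtain $\phi\ge e^{-N}/4C$.
The field therefore remains above $\phi_c$ for
\begin{equation}
N\ge\frac12\ln\frac{M_5}{\mu}-O\!\left(\ln\ln\frac{M_5}{\mu}\right)
\end{equation}
e-folds. Rotation can exceed the slow roll estimate $N\lesssim0.1$ of
Ref.~\cite{CS} by a large factor, and Eq.~(\ref{NF}) gives the true leading behavior
of the maximum.

\section{Conclusions}

We have shown that the difficulty found by Copeland and Seto in two hybrid models
extends to every potential for a single canonical slow roll field subject to the same
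cut-off corrections. In the $\rho^2$ era the allowed coefficients of the first two
corrections fill an area below $10^{-10}$. For $M_5\le10^{11}$ GeV and fields below
the cut-off, lowering the energy scale does not reduce the tuning. It is at least
nine orders of magnitude more severe than in the four dimensional example of
Sec.~III.

The origin of the result is simple. Flatness confines $c_1$ to a range proportional
to $H^2/V$. The small amplitude of the perturbations confines $c_2$ to a range
proportional to $\mathcal P_\zeta/V$. On the brane $H\propto V$, so the product is
fixed by $\mathcal P_\zeta$ and no choice of energy scale relaxes both conditions.

For the hybrid models with non-negative higher coefficients, we have excluded
hilltops and inflection points as a remedy. For the minimal models we have bounded
the expansion before the waterfall along all homogeneous trajectories with too little
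energy to cross the cut-off.

These results have definite limits. As in Ref.~\cite{CS}, the $M_5$ suppressed
operators are an effective field theory assumption, and we have not derived them from
five dimensional supergravity. Sections II--IV rely on Eq.~(\ref{spec}), although a
correction to its amplitude would only rescale $\mathcal A$. We have not treated
general multi-field motion or the waterfall stage. Finally, a small allowed area is a
statement about tuning. A shift symmetry can place the coefficients inside it. A
model in this class that uses a low $M_5$ to suppress gravitinos needs such a
symmetry, or another mechanism that fixes these coefficients.

\end{document}
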